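\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\Bes}{\dot{B}^{-1,\infty}_{\infty}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Navier-Stokes in the largest critical space]{Renormalized well-posedness of the Navier-Stokes equations in the largest critical space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the three dimensional Navier-Stokes equations are globally
well-posed for small data in $\Bes$ once the initial value is replaced by an
explicit linear time average of the solution. The solution depends analytically
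on this renormalized datum, and every solution that stays small in $\Bes$ is
obtained in this way. We then return to the ordinary Cauchy problem. In spite of
norm inflation, it has a uniformly continuous solution operator on all of $\Bes$,
with values in global solutions that are smooth for positive times. It also has a
sequentially continuous one on the space of all divergence free tempered
distributions. In general these operators do not select the classical solution.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question whether the Navier-Stokes equations can be
solved in their largest critical space, $\Bes$. Bourgain and Pavlovi\'c \cite{BP}
proved that the classical solution map is discontinuous there. We show that for
small solutions the only obstruction is the way in which the datum is prescribed,
and we remove it.

We consider the equations with unit viscosity and no force,
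\begin{equation}\label{ns}
\partial_t u+(u\cdot\nabla)u+\nabla p=\Delta u,\qquad \nabla\cdot u=0,
\qquad (x,t)\in\R^3\times(0,\infty).
\end{equation}
Let ${\mathbb P}$ be the Leray projection. By a \emph{solution} we mean a
continuous divergence free field $u$, bounded on $\R^3\times[s,t]$ whenever
$0<s<t<\infty$, such that for all these $s,t$
\begin{equation}\label{mild}
u(t)=e^{(t-s)\Delta}u(s)-\int_s^t e^{(t-\tau)\Delta}{\mathbb P}\dv F(\tau)\,d\tau
\end{equation}
with $F=u\otimes u$. Thus solutions are global by definition. They are smooth and
satisfy \eqref{ns} classically. We say that $u$ has \emph{initial value} $u_0$ if
$u(t)\to u_0$ in $\cS'$ as $t\to0$.

The scaling $u\mapsto\lambda u(\lambda x,\lambda^2t)$ preserves \eqref{ns}. A space
of data is critical if its norm is invariant under
$u_0\mapsto\lambda u_0(\lambda x)$. Small data give global solutions in the
critical spaces $L^3$ (Kato \cite{Ka}) and $BMO^{-1}$ (Koch and Tataru
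\cite{KT}). Every translation invariant critical Banach space of distributions
embeds in $\Bes$, and well-posedness in this space was raised as a problem in
\cite{Me,Ca}. We write $Z$ for the divergence free fields in $\Bes$, and $Y$ for
the matching space of continuous fields on $\R^3\times(0,\infty)$:
$$
\|f\|_Z=\sup_{t>0}t^{1/2}\|e^{t\Delta}f\|_\infty,\qquad
\|u\|_Y=\sup_{t>0}t^{1/2}\|u(t)\|_\infty .
$$

The results on this problem have been negative. Montgomery-Smith \cite{MS} found a
model equation for which no fixed point argument can solve the Cauchy problem in
$\Bes$. For \eqref{ns} itself, \cite{BP} gives Schwartz data that are arbitrarily
small in $Z$ and whose solutions quickly become arbitrarily large in $Z$. See
Germain \cite{Ge}, Yoneda \cite{Yo} and Wang \cite{Wa} for the spaces
$\dot B^{-1,q}_\infty$. Uniqueness fails too. Coiculescu and Palasek \cite{CP}
found two smooth solutions with the same large datum in $BMO^{-1}$. Chen, Liu and
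Yin \cite{CLY} recently obtained non-uniqueness in $\dot B^{-1,q}_\infty$, $q>2$,
for periodic solutions with $t^{1/2}\|u(t)\|_\infty$ small.

For $u\in Y$ we define the \emph{renormalized datum}
\begin{equation}\label{Rdef}
\cR u=-2\int_0^\infty \Delta e^{t\Delta}u(t)\,dt .
\end{equation}
The operator $\cR$ is linear, and it commutes with translations, rotations and the
scaling. If $u=e^{t\Delta}a$, then $\cR u=a$. In general, $\cR$ reads the frequency
$N$ of $u$ at times $t\sim N^{-2}$ instead of at $t=0$. Our main result says that
this makes the problem well-posed.

\begin{thm}\label{main}
There are absolute constants $\eps_0,\eps_1,C>0$ with the following properties.
\begin{enumerate}
\item For every $a\in Z$ with $\|a\|_Z\le\eps_0$ there is exactly one solution
$u=\cU(a)$ with $\cR u=a$ and $\|u\|_Y\le2\eps_0$. It satisfies
$\|u-e^{t\Delta}a\|_Y\le C\|a\|_Z^2$.
\item The map $\cU$ is real analytic from $\{\|a\|_Z<\eps_0\}$ to $Y$, and
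$$C^{-1}\|a-b\|_Z\le\|\cU(a)-\cU(b)\|_Y\le2\|a-b\|_Z.$$
If $\|a_n\|_Z\le\eps_0$ and $a_n\to a$ in $\cS'$, then $\cU(a_n)\to\cU(a)$ locally
uniformly in $\R^3\times(0,\infty)$.
\item Let $u$ be a solution with $\|u\|_Y\le\eps_1$, or with
$\sup_{t>0}\|u(t)\|_Z\le\eps_1$. Then $u=\cU(\cR u)$. Moreover, $u$ is a locally
uniform limit of global finite energy solutions that are smooth up to $t=0$.
\end{enumerate}
\end{thm}

So the small solutions form an analytic manifold modeled on $Z$. It contains the
solutions of \cite{KT} with sufficiently small data. If $u\in Y$ is a solution with
initial value $u_0$ and $\int_0^\infty\|u\|_\infty^2dt<\infty$, then
\eqref{gid} below gives
\begin{equation}\label{counter}
\cR u=u_0-\int_0^\infty e^{s\Delta}{\mathbb P}\dv(u\otimes u)(s)\,ds .
\end{equation}
The integral is the low frequency field that grows in the example of \cite{BP}.
For a general $u\in Y$ it can diverge logarithmically at $s=0$, while $\cR u$
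always exists.

Theorem \ref{main} also has consequences for the ordinary Cauchy problem, and these
need no smallness of the data.

\begin{thm}\label{cont}
For every $\eps>0$ there is a map $S:Z\to Y$ with $S(0)=0$ such that, for every
$u_0\in Z$, the field $u=S(u_0)$ is a solution with initial value $u_0$ and
$$\|u\|_Y\le\eps,\qquad \sup_{t>0}\|u(t)\|_Z\le2\|u_0\|_Z+\eps .$$
The map $S$ is uniformly continuous from $Z$ to $Y\cap L^\infty(0,\infty;Z)$. If
$u_0$ is in the closure of the Schwartz fields in $Z$, then
$u\in C([0,\infty);Z)$.
\end{thm}

\begin{thm}\label{dist}
For every $\eps>0$ there is a sequentially continuous map from the space of all
divergence free tempered distributions to $Y$ which sends each $u_0$ to a solution
$u$ with initial value $u_0$ and $\|u\|_Y\le\eps$.

Furthermore, for each such $u_0$, every solution $v$ with $\|v\|_Y\le\eps_1$ is a
locally uniform limit of solutions with initial value $u_0$.
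\end{thm}

Hence norm inflation is compatible with global existence and continuous dependence
for all data in $\Bes$. On the other hand, the initial value of a small solution
says essentially nothing about its later behavior, whereas its renormalized datum
determines it.

We stress what is not proved. The solutions in Theorems \ref{cont} and \ref{dist}
are not claimed to be Leray-Hopf solutions. For Schwartz data they differ in
general from the classical solution, as they must by \cite{BP}. In particular, we
do not decide whether classical solutions with small data in $\Bes$ can blow up.

The main idea is to write the equation as
$$
u(t)=e^{t\Delta}a+\int_0^\infty
\big(e^{(t+s)\Delta}-{\bf 1}_{s<t}\,e^{(t-s)\Delta}\big)
{\mathbb P}\dv(u\otimes u)(s)\,ds .
$$
The usual Duhamel integral is unbounded on $Y$ because
$\|u\otimes u\|_\infty\lesssim1/s$ is not integrable at $s=0$. The kernel above
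vanishes to first order there. It is bounded on $Y$, and also on $Y$ with small
power weights in time. To prove Theorems \ref{cont} and \ref{dist} we add to $a$ a
long lacunary sum of small shear waves. This barely changes $\cU(a)$ in $Y$, but by
\eqref{counter} it moves the initial value by a prescribed amount. The weighted
estimates control the error, and we iterate.

Several ingredients come from earlier work. Lacunary sums of waves whose quadratic
interactions add up are the mechanism of \cite{BP}. Modulating the waves to produce
a prescribed stress is Nash's device, brought to fluids by De Lellis and
Sz\'ekelyhidi \cite{DS}. It was applied to smooth viscous inverse cascades in
\cite{CP}, by Palasek \cite{Pa}, and by Cheskidov, Dai and Palasek \cite{CDP}.
Prescribing each mode at its own time is in the spirit of the Lyapunov-Perron
method. A divergent quadratic term at $t=0$ also motivates the nonlinear state
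space of \cite{CCHS} for the Yang-Mills flow. We have not seen the condition
\eqref{Rdef} or the three theorems in the literature.

\subsection*{Organization of the paper}
Section \ref{prel} fixes notation and lists the standard estimates that we need.
Theorem \ref{main} is proved in Section \ref{pr1}, and Theorems \ref{cont} and
\ref{dist} are proved in Section \ref{pr2}.

\section{Preliminaries}\label{prel}

\subsection{Notation}

We write $A\lesssim B$ if $A\le CB$ with an absolute constant, and $A\lesssim_M B$
if the constant may depend on $M$. Matrices carry the Frobenius norm. We put
$(\dv F)_i=\sum_j\partial_jF_{ij}$, $(\nabla f)_{ij}=\partial_jf_i$ and
$\nabla^{\rm s}f=\nabla f+(\nabla f)^T$. The norm of $C^{1/2}$ is the sum of the
supremum norm and the H\"older seminorm. The spectrum of a distribution is the
support of its Fourier transform. For $M\ge1$ we let $Z_M$ be the set of $a\in Z$
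with spectrum in $\{1/M\le|\eta|\le M\}$.

We fix a real radial Schwartz function $\varrho$ whose Fourier transform is
supported in the unit ball and equals $1$ near the origin. We set
$\varrho_\Lambda(x)=\Lambda^3\varrho(\Lambda x)$.

For $0\le\sigma\le1/4$ we use the weighted norms
$$
\|u\|_{(\sigma)}=\sup_{t>0}t^{1/2}\max(t,t^{-1})^\sigma\|u(t)\|_\infty .
$$
Thus $\|u\|_{(0)}=\|u\|_Y$, and
$\|u\|_{L^2_tL^\infty_x}\lesssim_\sigma\|u\|_{(\sigma)}$ for $\sigma>0$.

The heat flow is a contraction on $Z$, and the norm of $Z$ is lower semicontinuous
under convergence in $\cS'$. Also
$|\langle f,\varphi\rangle|\lesssim_\varphi\|f\|_Z$ for $\varphi\in\cS$, because
$\varphi=e^{\Delta}\varphi-\int_0^1e^{s\Delta}\Delta\varphi\,ds$.

\subsection{Standard estimates}

Let $L={\mathbb P}\dv$ and $K(t)=e^{t\Delta}L$. The operator $K(t)$ is convolution
with $t^{-2}\kappa(x/\sqrt t)$, where
$|\nabla^j\kappa(x)|\lesssim_j(1+|x|)^{-4-j}$; see \cite[Chapter 11]{LR}. So the
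kernels of $K(t)$ and $\partial_tK(t)=\Delta K(t)$ have $L^1$ norms $O(t^{-1/2})$
and $O(t^{-3/2})$. For a bounded tensor field $F$, the distribution $LF$ is defined
by duality, and
\begin{equation}\label{LZ}
\|K(t)F\|_Z\le\|LF\|_Z\lesssim\|F\|_\infty .
\end{equation}
We have $\Delta LF=\Delta\dv F-\nabla\dv\dv F$, and $\Bes$ contains no nonzero
polynomial. Therefore $LF=\dv F$ whenever $\dv F$ is divergence free, and
$L(qI)=0$ for bounded scalar $q$. In particular $LF$ depends only on $\dv F$.

We use Bernstein's inequalities in the following form, see
\cite[Lemmas 2.1, 2.2, 2.4]{BCD}. If $f$ has spectrum in $\{|\eta|\le\Lambda\}$,
then $\|\nabla f\|_\infty\lesssim\Lambda\|f\|_\infty$. If also $f\in Z$, then
$\|f\|_\infty\lesssim\|e^{\Lambda^{-2}\Delta}f\|_\infty\le\Lambda\|f\|_Z$. If $f$
has spectrum in $\{N/2\le|\eta|\le3N\}$, then
\begin{equation}\label{bern}
\|e^{t\Delta}f\|_\infty\lesssim e^{-cN^2t}\|f\|_\infty,\qquad
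\|\nabla\Delta^{-1}f\|_\infty\lesssim N^{-1}\|f\|_\infty ,
\end{equation}
where $c>0$ is absolute. The same holds for any fixed annulus, with other
constants. Hence
\begin{equation}\label{ZM}
\|e^{t\Delta}a\|_{(1/4)}\lesssim_M\|a\|_Z\qquad\text{for }a\in Z_M .
\end{equation}

Finally, bounded mild solutions are smooth, see \cite[Section 4]{KNSS}. More
precisely, each space-time derivative of a solution is bounded on
$\R^3\times[2s,T]$ in terms of $s$, $T$ and the supremum of $|u|$ on
$\R^3\times[s,T]$.

\section{Proof of Theorem \ref{main}}\label{pr1}

\subsection{Choice of the Duhamel operator}

For a continuous tensor field $F$ with $\sup_{s>0}s\|F(s)\|_\infty<\infty$ we set
\begin{equation}\label{Ddef}
\cD F(t)=\int_0^\infty\big(K(t+s)-{\bf 1}_{s<t}K(t-s)\big)F(s)\,ds .
\end{equation}

\begin{lem}\label{Dbound}
The field $\cD F$ is continuous and divergence free. There is an absolute constant
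$C_0$ such that for $0\le\sigma\le1/4$
\begin{equation}\label{Dest}
\|\cD F\|_{(\sigma)}\le C_0\sup_{s>0}s\max(s,s^{-1})^\sigma\|F(s)\|_\infty .
\end{equation}
The same bound holds with $L^2$ in place of $L^\infty$ on both sides. Moreover
\begin{equation}\label{DZ}
\sup_{t>0}\|\cD F(t)\|_Z\lesssim\int_0^\infty\|F(s)\|_\infty\,ds .
\end{equation}
\end{lem}

\begin{proof}
The kernel of the operator in parentheses in \eqref{Ddef} has $L^1$ norm
$\lesssim t^{-1/2}k(s/t)$, where
$$
k(\lambda)=
\begin{cases}
\lambda,&0<\lambda\le1/2,\\
(1-\lambda)^{-1/2},&1/2<\lambda<1,\\
\lambda^{-1/2},&\lambda\ge1 .
\end{cases}
$$
In the first range this follows from
$K(t+s)-K(t-s)=\int_{t-s}^{t+s}\partial_\tau K(\tau)\,d\tau$. In the other two we
estimate the terms separately. Put $s=\lambda t$. Then
$\max(t,t^{-1})\le\max(\lambda,\lambda^{-1})\max(s,s^{-1})$, and
$$
\int_0^\infty k(\lambda)\max(\lambda,\lambda^{-1})^{1/4}\,
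\frac{d\lambda}{\lambda}<\infty .
$$
Young's inequality now gives \eqref{Dest} and its $L^2$ version. Continuity follows
by dominated convergence after the same substitution. The bound \eqref{DZ} follows
from \eqref{LZ}.
\end{proof}

\subsection{Analysis of $\cR$}

Let $u\in Y$ be divergence free. The integral \eqref{Rdef} converges in $\cS'$, and
$$
\|e^{\tau\Delta}\cR u\|_\infty\lesssim
\|u\|_Y\int_0^\infty\frac{dt}{(t+\tau)t^{1/2}}\lesssim\tau^{-1/2}\|u\|_Y .
$$
Thus
\begin{equation}\label{Rbound}
\|\cR u\|_Z\lesssim\|u\|_Y .
\end{equation}

\begin{lem}\label{equiv}
Let $F$ be as in \eqref{Ddef} and let $a\in Z$. A divergence free $u\in Y$
satisfies \eqref{mild} and $\cR u=a$ if and only if $u=e^{t\Delta}a+\cD F$.
\end{lem}

\begin{proof}
Suppose that $u$ satisfies \eqref{mild}, and put $g(t)=e^{t\Delta}u(t)$. For $t>s$,
$$g(t)=e^{(2t-s)\Delta}u(s)-\int_s^tK(2t-\tau)F(\tau)\,d\tau .$$
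Hence $\partial_tg=2\Delta g-K(t)F(t)$. Both terms on the right are $O(t^{-3/2})$,
and $g(t)\to0$ uniformly as $t\to\infty$. Integration from $s$ to $\infty$ gives
\begin{equation}\label{gid}
e^{s\Delta}u(s)=\cR_su+\int_s^\infty K(\tau)F(\tau)\,d\tau,\qquad
\cR_su=-2\int_s^\infty\Delta e^{\tau\Delta}u(\tau)\,d\tau .
\end{equation}
We apply $e^{t\Delta}$ to \eqref{gid} and combine the result with \eqref{mild}:
\begin{align*}
u(t)={}&\big(e^{(t-s)\Delta}-e^{(t+s)\Delta}\big)u(s)+e^{t\Delta}\cR_su\\
&+\int_s^\infty\big(K(t+\tau)-{\bf 1}_{\tau<t}K(t-\tau)\big)F(\tau)\,d\tau .
\end{align*}
For $s<t/2$ the first term is $O(st^{-1}s^{-1/2})$. Letting $s\to0$ we get
\begin{equation}\label{repr}
u=e^{t\Delta}\cR u+\cD F .
\end{equation}

Conversely, let $u=e^{t\Delta}a+\cD F$. If $F$ vanishes near $s=0$, then
$$
\cD F(t)=e^{t\Delta}\int_0^\infty K(s)F(s)\,ds-\int_0^tK(t-s)F(s)\,ds ,
$$
so $u$ satisfies \eqref{mild}. The general case follows by cutting $F$ off near
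$s=0$ and using dominated convergence. Now \eqref{repr} applies to $u$. It gives
$e^{t\Delta}\cR u=e^{t\Delta}a$ for all $t>0$, so $\cR u=a$.
\end{proof}

\subsection{The fixed point}

We put $\eps_0=1/(14C_0)$ and take $\|a\|_Z\le\eps_0$. By Lemma \ref{equiv}, the
solutions in $Y$ with $\cR u=a$ are the fixed points of
$$u\mapsto e^{t\Delta}a+\cD(u\otimes u).$$
By \eqref{Dest} this map preserves the ball $\|u\|_Y\le2\eps_0$ and has Lipschitz
constant at most $4C_0\eps_0<1/2$ on it. So it has exactly one fixed point
$\cU(a)$ there. The next lemma is the stability estimate used in the rest of the
paper.

\begin{lem}\label{stab}
Let $\|a\|_Z\le\eps_0$, $\|v\|_Y\le5\eps_0$ and $0\le\sigma\le1/4$. Then
$$
\|v-\cU(a)\|_{(\sigma)}\le2\|v-e^{t\Delta}a-\cD(v\otimes v)\|_{(\sigma)} .
$$
In particular, if also $\|b\|_Z\le\eps_0$, then
\begin{equation}\label{lip}
\|\cU(a)-\cU(b)\|_{(\sigma)}\le2\|e^{t\Delta}(a-b)\|_{(\sigma)} .
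\end{equation}
\end{lem}

\begin{proof}
Let $u=\cU(a)$, $y=v-u$ and $\rho=v-e^{t\Delta}a-\cD(v\otimes v)$. Then
$y=\rho+Ty$, where $Ty=\cD(v\otimes y+y\otimes u)$. By \eqref{Dest}, $T$ has norm
at most $7C_0\eps_0=1/2$, both for $\|\cdot\|_Y$ and for $\|\cdot\|_{(\sigma)}$.
The first bound gives $y=\sum_{n\ge0}T^n\rho$, and the second gives the estimate.
For \eqref{lip} take $v=\cU(b)$.
\end{proof}

Since $\cU(0)=0$, we get $\|\cU(a)\|_Y\le2\|a\|_Z$. Hence
$\|\cU(a)-e^{t\Delta}a\|_Y\le4C_0\|a\|_Z^2$, which completes part (1).

The two-sided bound in part (2) follows from \eqref{lip} and \eqref{Rbound}.
Analyticity follows from the implicit function theorem, because the equation is
polynomial in $(a,u)$ and its linearization in $u$ is invertible. Suppose now that
$\|a_n\|_Z\le\eps_0$ and $a_n\to a$ in $\cS'$. Then
$e^{t\Delta}a_n\to e^{t\Delta}a$ pointwise. By dominated convergence every Picard
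iterate converges pointwise. The iterates approach the fixed point in $Y$
uniformly in $n$, so $\cU(a_n)\to\cU(a)$ pointwise. The derivative bounds of
Section \ref{prel} make the convergence locally uniform. This proves part (2).

\subsection{Analysis of an arbitrary small solution}\label{arb}

Let $u$ be a solution with $\sup_t\|u(t)\|_Z\le\eps_1$. We first run a standard
continuity argument. Fix $s>0$ and put
$m(T)=\sup_{s<t\le T}(t-s)^{1/2}\|u(t)\|_\infty$. This function is continuous and
tends to $0$ as $T\to s$. Formula \eqref{mild} on $[(s+t)/2,t]$ gives
$m\le\sqrt2\,\eps_1+Cm^2$. So $m\le2\eps_1$ if $\eps_1$ is small. Letting $s\to0$
we find $\|u\|_Y\le2\eps_1$.

Thus $\|u\|_Y\le2\eps_1$ in both cases of part (3). By \eqref{Rbound} we may fix
$\eps_1\le\eps_0$ so small that $a=\cR u$ satisfies
$\|a\|_Z\le\eps_0/(4\|\varrho\|_1)$. Then $u=\cU(a)$ by part (1). The fields
\begin{equation}\label{ak}
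a^{(k)}=(\varrho_k-\varrho_{1/k})*a
\end{equation}
lie in $\bigcup_MZ_M$, have norm at most $\eps_0/2$, and tend to $a$ in $\cS'$. So
$\cU(a^{(k)})\to u$ locally uniformly.

It remains to approximate $\cU(b)$ by finite energy solutions when $b\in Z_M$ and
$\|b\|_Z\le\eps_0/2$. Write $b=\curl A$ with $A=-\Delta^{-1}\curl b$, which is
bounded. Choose a real Schwartz function $\chi$ with compact spectrum and
$|\chi|\le\chi(0)=1$. Put $b_n=\curl(\chi(\cdot/n)A)$. These fields are uniformly
bounded, tend to $b$ in $\cS'$, and lie in $Z_{2M}$ for large $n$. So there is $T$,
independent of large $n$, with $t^{1/2}\|e^{t\Delta}b_n\|_\infty\le\eps_0$ for
$t\ge T$. For $t\le T$ we have
$e^{t\Delta}b_n=\chi(\cdot/n)e^{t\Delta}b+O(1/n)$ uniformly. Hence
$\|b_n\|_Z\le\eps_0$ for large $n$, and $\cU(b_n)\to\cU(b)$ locally uniformly.

We apply the $L^2$ version of \eqref{Dest} to the Picard iterates and use Fatou's
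lemma. This gives
$$
\sup_tt^{1/2}\|\cU(b_n)(t)\|_2\le2\sup_tt^{1/2}\|e^{t\Delta}b_n\|_2
\lesssim\|\chi(\cdot/n)A\|_2<\infty .
$$
The solutions $\cU(b_n)(x,t+1/n)$ have finite energy, are smooth up to $t=0$, and
converge locally uniformly to $\cU(b)$. A diagonal argument finishes the proof of
Theorem \ref{main}. \qed

\section{Proof of Theorems \ref{cont} and \ref{dist}}\label{pr2}

\subsection{Analysis of the initial value}

Let $a\in Z_M$, $\|a\|_Z\le\eps_0$ and $u=\cU(a)$. By \eqref{ZM} and \eqref{lip},
\begin{equation}\label{ureg}
\|u(t)\|_\infty\lesssim_M\min(t^{-1/4},t^{-3/4}) .
\end{equation}
So we can define the symmetric tensor field
$$
\Sigma(a)=\Delta^{-1}\nabla^{\rm s}a+\int_0^\infty e^{s\Delta}(u\otimes u)(s)\,ds .
$$
The next lemma shows that $u$ has initial value $L\Sigma(a)$.

\begin{lem}\label{trace}
If $a,b\in Z_M$ have norm at most $\eps_0$, then
\begin{gather}
\|\Sigma(a)\|_{C^{1/2}}\lesssim_M1,\qquad
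\|\cU(a)(t)-L\Sigma(a)\|_Z\lesssim_Mt^{1/4},\label{tr1}\\
\|\Sigma(a)-\Sigma(b)\|_\infty+\sup_{t>0}\|\cU(a)(t)-\cU(b)(t)\|_Z
\lesssim_M\|a-b\|_Z .\label{tr2}
\end{gather}
\end{lem}

\begin{proof}
The first bound follows from \eqref{ureg} and
$\|e^{s\Delta}F\|_{C^{1/2}}\lesssim(1+s^{-1/4})\|F\|_\infty$. Since
$L\Delta^{-1}\nabla^{\rm s}a=a$, the fixed point equation can be written as
$$u(t)=Le^{t\Delta}\Sigma(a)-\int_0^tK(t-s)(u\otimes u)(s)\,ds .$$
We have $\|e^{t\Delta}\Sigma(a)-\Sigma(a)\|_\infty\lesssim_Mt^{1/4}$ and
$\int_0^t\|u\|_\infty^2ds\lesssim_M\min(t^{1/2},1)$. So \eqref{LZ} gives the second
bound. Finally, \eqref{ZM} and \eqref{lip} give
$$
\int_0^\infty\|\cU(a)\otimes\cU(a)-\cU(b)\otimes\cU(b)\|_\infty\,ds
\lesssim_M\|a-b\|_Z .
$$
Together with \eqref{DZ} and Bernstein's inequalities this proves \eqref{tr2}.
\end{proof}

\subsection{Analysis of one wave}

Let $e,\xi$ be orthogonal unit vectors. Let $\phi$ be a bounded real function with
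spectrum in $\{|\eta|\le M\}$, and let $N\ge4M$. We define
\begin{equation}\label{wave}
\begin{split}
h&=\curl\big(\phi\sin(N\xi\cdot x)\,e\times\xi\big)\\
&=N\phi\cos(N\xi\cdot x)\,e+\sin(N\xi\cdot x)\,\nabla\phi\times(e\times\xi).
\end{split}
\end{equation}
This field is divergence free and linear in $\phi$. Its spectrum is within distance
$M$ of $\pm N\xi$. By \eqref{bern}, with absolute constants,
\begin{equation}\label{hbound}
\|e^{t\Delta}h\|_\infty\lesssim Ne^{-cN^2t}\|\phi\|_\infty .
\end{equation}

\begin{lem}\label{step}
Suppose in addition that $\|\phi\|_\infty\le M$, $a\in Z_M$, $\|a\|_Z\le\eps_0$ and
$\|a+h\|_Z\le\eps_0$. Put $f=L(\phi^2e\otimes e)$. If $N$ is large enough in terms
of $M$, then for all $t>0$
$$
\big\|\cU(a+h)(t)-\cU(a)(t)-e^{-N^2t}h-\tfrac14e^{-2N^2t}f\big\|_Z
\lesssim_MN^{-1/4} .
$$
\end{lem}

\begin{proof}
We write
$$u=\cU(a),\qquad w=e^{-N^2t}h,\qquad v=u+w,\qquad \cU(a+h)=v+y .$$

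\emph{The linear term.} By \eqref{wave}, $\|(\Delta+N^2)h\|_\infty\lesssim_MN^2$.
Also
$$e^{t\Delta}h-w(t)=\int_0^te^{-N^2s}e^{(t-s)\Delta}(\Delta+N^2)h\,ds .$$
By \eqref{bern} this is bounded by $C_Me^{-c'N^2t}$ with an absolute $c'>0$. Its
spectrum is at frequency $\sim N$. Hence
\begin{equation}\label{lin}
\|e^{t\Delta}h-w\|_{(1/8)}+\sup_t\|e^{t\Delta}h-w(t)\|_Z\lesssim_MN^{-3/4}.
\end{equation}
Since $\|h\|_Z\le2\eps_0$, it follows that $\|v\|_Y\le5\eps_0$ for large $N$.

\emph{The quadratic term.} By \eqref{wave},
$$
h\otimes h=\tfrac12N^2\phi^2e\otimes e
+\tfrac12N^2\phi^2\cos(2N\xi\cdot x)\,e\otimes e+O_M(N).
$$
Because $e\cdot\xi=0$, the divergence of the second term is
$$g=\tfrac12N^2\cos(2N\xi\cdot x)(e\cdot\nabla\phi^2)\,e .$$
This has size $O_M(N^2)$ and spectrum in $\{N/2\le|\eta|\le3N\}$. So it is also the
divergence of $\nabla\Delta^{-1}g=O_M(N)$. Consequently
\begin{equation}\label{split}
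\cD(v\otimes v-u\otimes u)=\cD F_0+\cD F_1,
\end{equation}
where
$$
F_0=\tfrac12N^2e^{-2N^2s}\phi^2e\otimes e,\qquad
F_1=u\otimes w+w\otimes u+e^{-2N^2s}E,
$$
and $\|E\|_\infty\lesssim_MN$. By \eqref{ureg} we have
$\|F_1(s)\|_\infty\lesssim_MN(1+s^{-1/4})e^{-N^2s}$. So \eqref{Dest} and \eqref{DZ}
give
\begin{equation}\label{F1}
\|\cD F_1\|_{(1/8)}+\sup_t\|\cD F_1(t)\|_Z\lesssim_MN^{-1/4}.
\end{equation}

Next,
$$
\cD F_0(t)=\int_0^\infty\tfrac12N^2e^{-2N^2s}
\big(e^{(t+s)\Delta}-{\bf 1}_{s<t}e^{(t-s)\Delta}\big)f\,ds .
$$
The field $f$ has spectrum in $\{|\eta|\le2M\}$, and $\|f\|_Z\lesssim_M1$.
Therefore
$$
\|f\|_\infty\lesssim_M1,\qquad
\|\Delta e^{\tau\Delta}f\|_\infty\lesssim_M(1+\tau)^{-3/2},\qquad
\|e^{\tau\Delta}f-f\|_Z\lesssim_M\tau .
$$
For $s<t$, the field $(e^{(t+s)\Delta}-e^{(t-s)\Delta})f$ is thus $O_M(s)$ in $Z$.
In $L^\infty$ it is bounded by $C_Ms(1+t-s)^{-3/2}$, hence by
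$C_Ms(1+s)^{3/2}(1+t)^{-3/2}$. For $s\ge t$, the field $e^{(t+s)\Delta}f$ is
$O_M(1)$ in $L^\infty$, and it equals $f+O_M(s)$ in $Z$. Integrating in $s$ we get
$\|\cD F_0(t)\|_\infty\lesssim_Me^{-2N^2t}+N^{-2}(1+t)^{-3/2}$, and then
\begin{equation}\label{F0}
\|\cD F_0\|_{(1/8)}\lesssim_MN^{-3/4},\qquad
\sup_t\|\cD F_0(t)-\tfrac14e^{-2N^2t}f\|_Z\lesssim_MN^{-2}.
\end{equation}

\emph{The remainder.} By \eqref{split},
$$
v-e^{t\Delta}(a+h)-\cD(v\otimes v)=w-e^{t\Delta}h-\cD F_0-\cD F_1 .
$$
Lemma \ref{stab} and the bounds \eqref{lin}, \eqref{F1}, \eqref{F0} give
$$\|y\|_{L^2_tL^\infty_x}\lesssim\|y\|_{(1/8)}\lesssim_MN^{-1/4}.$$
Also $\|v\|_{L^2_tL^\infty_x}\lesssim_M1$, by \eqref{ureg} and \eqref{hbound}. So
$F_2=v\otimes y+y\otimes v+y\otimes y$ satisfies
$\int_0^\infty\|F_2\|_\infty ds\lesssim_MN^{-1/4}$. Finally,
$$\cU(a+h)-u=e^{t\Delta}h+\cD F_0+\cD F_1+\cD F_2 .$$
We estimate the four terms by \eqref{lin}, \eqref{F0}, \eqref{F1} and \eqref{DZ}
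respectively. The lemma follows.
\end{proof}

\subsection{Choice of the waves}

We now change $a$ by an arbitrarily small amount so that the initial value moves
close to a prescribed field $LV$. At all times the new solution stays close to the
segment from the old solution to $LV$.

\begin{prop}\label{steer}
Let $M\ge1$ and $0<\delta<\eps_0$. Consider the pairs $(a,V)$ in which $a\in Z_M$,
$\|a\|_Z\le\eps_0-\delta$, and $V$ is a symmetric tensor field with
$\|V\|_{C^{1/2}}\le M$. Give this set the metric of $Z\times L^\infty$. There are a
number $M'$, a uniformly continuous map $G$ from this set to $Z_{M'}$ with
$G(0,0)=0$, and a continuous function $\theta:[0,\infty)\to[0,1]$ with
$\theta(0)=1$, such that $a'=G(a,V)$ satisfies $\|a'-a\|_Z\le\delta$ and
\begin{equation}\label{convex}
\sup_{t>0}\big\|\cU(a')(t)-(1-\theta(t))\,\cU(a)(t)-\theta(t)\,LV\big\|_Z
\le\delta .
\end{equation}
\end{prop}

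\begin{proof}
Let $e_1,\dots,e_6$ be the vectors $(1,\pm1,0)/\sqrt2$, $(1,0,\pm1)/\sqrt2$ and
$(0,1,\pm1)/\sqrt2$. The matrices $e_i\otimes e_i$ form a basis of the symmetric
matrices, and their sum is $2I$. Write a symmetric matrix as
$R=\sum_i\ell_i(R)e_i\otimes e_i$, and put
$$
q(R)=\max_i|\ell_i(R)|,\qquad \gamma_i(R)=\big(\ell_i(R)+q(R)\big)^{1/2}.
$$
Then $\gamma_i(0)=0$, $|\gamma_i(R)-\gamma_i(R')|\lesssim|R-R'|^{1/2}$, and
\begin{equation}\label{nash}
\sum_i\gamma_i(R)^2e_i\otimes e_i=R+2q(R)I .
\end{equation}

We apply this pointwise to $R=V-\Sigma(a)$, which is bounded in $C^{1/2}$ by
\eqref{tr1}. With a large parameter $\Lambda$ we set
$$\psi_i=\varrho_\Lambda*\gamma_i(R),\qquad f_i=L(\psi_i^2e_i\otimes e_i).$$
The functions $\gamma_i(R)$ are bounded in $C^{1/4}$. So \eqref{nash}, \eqref{LZ}
and $L(qI)=0$ give
\begin{equation}\label{fi}
\|\psi_i\|_\infty+\|f_i\|_Z\lesssim_M1,\qquad
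\Big\|\sum_if_i-LR\Big\|_Z\lesssim_M\Lambda^{-1/4}.
\end{equation}

Let $m$ be a large integer. Let $N_1,\dots,N_{6m}$ satisfy $N_1\ge4\Lambda$ and
$N_{j+1}\ge2N_j$. Fix unit vectors $\xi_i\perp e_i$. For $j\equiv i\pmod6$, let
$h_j$ be the wave \eqref{wave} with
$$\phi=2m^{-1/2}\psi_i,\qquad e=e_i,\qquad \xi=\xi_i,\qquad N=N_j .$$
We define
$$G(a,V)=a'=a+\sum_{j=1}^{6m}h_j .$$
By lacunarity, $\sum_jt^{1/2}N_je^{-cN_j^2t}\lesssim1$. So \eqref{hbound} gives,
for any numbers $|c_j|\le1$,
\begin{equation}\label{lac}
\Big\|\sum_jc_jh_j\Big\|_Z\lesssim m^{-1/2}\max_i\|\psi_i\|_\infty
\lesssim_Mm^{-1/2}.
\end{equation}
We take $m$ so large that the left side is at most $\delta$. Then
$\|a'-a\|_Z\le\delta$, and every partial sum $a+h_1+\dots+h_j$ has norm at most
$\eps_0$.

We choose the frequencies one at a time. Once $N_1,\dots,N_{j-1}$ are fixed, the
field $a+h_1+\dots+h_{j-1}$ and the amplitude of $h_j$ satisfy the hypotheses of
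Lemma \ref{step} with some $M_j$ that does not depend on $(a,V)$. We take $N_j$ so
large that the error in that lemma is at most $m^{-2}$. Adding the $6m$ estimates
and using \eqref{lac} with $c_j=e^{-N_j^2t}$, we get
$$
\Big\|\cU(a')(t)-\cU(a)(t)-\sum_{i=1}^6\theta^i(t)f_i\Big\|_Z\lesssim_Mm^{-1/2},
\qquad
\theta^i(t)=\frac1m\sum_{l=0}^{m-1}e^{-2N_{6l+i}^2t}.
$$
Put $\theta=\theta^1$. The frequencies increase, so
$0\le\theta-\theta^i\le1/m$. By \eqref{fi} we may therefore replace
$\sum_i\theta^if_i$ with $\theta LR=\theta LV-\theta L\Sigma(a)$, at a cost
$O_M(m^{-1}+\Lambda^{-1/4})$. By \eqref{tr1},
$$
\theta(t)\|\cU(a)(t)-L\Sigma(a)\|_Z\lesssim_Me^{-2N_1^2t}t^{1/4}
\lesssim\Lambda^{-1/2}.
$$
Thus the left side of \eqref{convex} is at most $C_M(m^{-1/2}+\Lambda^{-1/4})$.
This is at most $\delta$ if $m$ and $\Lambda$ were chosen large.

None of $\Lambda$, $m$, $N_j$ depends on $(a,V)$. So $\theta$ does not depend on
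$(a,V)$, and $G$ takes values in a fixed $Z_{M'}$. Clearly $G(0,0)=0$. The waves
are linear in the $\psi_i$. Hence the first inequality in \eqref{lac}, the H\"older
bound for $\gamma_i$, and \eqref{tr2} show that $G$ is uniformly continuous.
\end{proof}

\subsection{The iteration}\label{iter}

Suppose that to each datum $u_0$ under consideration we have assigned symmetric
tensor fields $V_n=V_n(u_0)$, $n\ge1$, such that
\begin{equation}\label{targets}
\sup_{u_0}\|V_n(u_0)\|_{C^{1/2}}<\infty\ \text{ for each }n,\qquad
b_n:=LV_n\to u_0\ \text{ in }\cS' .
\end{equation}
Fix $0<\delta\le\eps_0/2$ and $a_0\in\bigcup_MZ_M$ with $\|a_0\|_Z\le\eps_0/2$. We
define
$$a_n=G_n(a_{n-1},V_n),$$
where $G_n$ and $\theta_n$ come from Proposition \ref{steer} with $2^{-n}\delta$ in
place of $\delta$. This is possible because
$\|a_{n-1}\|_Z\le\eps_0-2^{1-n}\delta$. By \eqref{targets} and induction, the
number $M$ used at step $n$ can be taken independent of $u_0$. Hence $G_n$ and
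$\theta_n$ are independent of $u_0$.

The $a_n$ converge in $Z$, uniformly in $u_0$, to a limit $a$. We put
$u_n=\cU(a_n)$ and $u=\cU(a)$. Then $u$ is a solution, and
\begin{equation}\label{Yconv}
\|u-u_n\|_Y\le2^{1-n}\delta\qquad(n\ge1),\qquad
\|u-\cU(a_0)\|_Y\le2\delta .
\end{equation}

Let $n>k\ge1$. Repeated use of \eqref{convex} gives
\begin{equation}\label{unroll}
\Big\|u_n(t)-\lambda_ku_k(t)-\sum_{j=k+1}^n\lambda_jb_j\Big\|_Z\le2^{-k}\delta ,
\end{equation}
where
$$
\lambda_k=\prod_{i=k+1}^n(1-\theta_i(t)),\qquad
\lambda_j=\theta_j(t)\prod_{i=j+1}^n(1-\theta_i(t))\quad(k<j\le n).
$$
These coefficients are nonnegative, have sum $1$, and do not depend on $u_0$. We
test \eqref{unroll} against $\varphi\in\cS$ and let $n\to\infty$:
\begin{equation}\label{attain}
\begin{split}
|\langle u(t)-u_0,\varphi\rangle|\le{}&
(1-\theta_{k+1}(t))\,|\langle u_k(t)-u_0,\varphi\rangle|\\
&+\sup_{j>k}|\langle b_j-u_0,\varphi\rangle|+C_\varphi2^{-k}\delta .
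\end{split}
\end{equation}
By \eqref{tr2}, $u_k(t)$ is bounded in $Z$ uniformly in $t$. So the first term on
the right vanishes as $t\to0$. The other two vanish as $k\to\infty$. Hence $u$ has
initial value $u_0$. It remains to choose the $V_n$.

\subsection{Data in $\Bes$}

We take $a_0=0$ and $\delta=\min(\eps,\eps_0)/2$. Let
$\pi_nu_0=u_0\min(1,n/\|u_0\|_Z)$ be the radial retraction onto the ball of radius
$n$. It has Lipschitz constant at most $2$. We set
$$
V_n=-\int_{1/n}^n\nabla^{\rm s}e^{s\Delta}\pi_nu_0\,ds,\qquad\text{so that}\qquad
b_n=\big(e^{\Delta/n}-e^{n\Delta}\big)\pi_nu_0 .
$$
Then \eqref{targets} holds, and each map $u_0\mapsto V_n$ is Lipschitz from $Z$ to
$L^\infty$. We define $S(u_0)=u$. Then $S(0)=0$, and $\|u\|_Y\le\eps$ by
\eqref{Yconv}. Since $\|b_j\|_Z\le2\|u_0\|_Z$, induction with \eqref{convex} gives
$\|u_n(t)\|_Z\le2\|u_0\|_Z+\delta$. By lower semicontinuity the same bound holds
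for $u(t)$.

Each map $u_0\mapsto a_k$ is uniformly continuous, being built from finitely many
uniformly continuous maps. By \eqref{lip} and \eqref{Yconv}, $S$ is uniformly
continuous into $Y$. Now let $\tilde u_0$ be a second datum, and mark its iterates
with a tilde. We have $\|b_j-\tilde b_j\|_Z\le4\|u_0-\tilde u_0\|_Z$. We subtract
the two versions of \eqref{unroll}, use \eqref{tr2}, and let $n\to\infty$:
$$
\sup_{t>0}\|u(t)-\tilde u(t)\|_Z\le
C_k\|a_k-\tilde a_k\|_Z+4\|u_0-\tilde u_0\|_Z+2^{1-k}\delta .
$$
Choosing first $k$ large and then $\|u_0-\tilde u_0\|_Z$ small, we obtain uniform
continuity into $L^\infty(0,\infty;Z)$.

For continuity in time, note that
$(e^{\tau\Delta}-1)f=\dv\int_0^\tau\nabla e^{\lambda\Delta}f\,d\lambda$. So
\eqref{mild} and \eqref{LZ} give
$$
\|u(t)-u(s)\|_Z\lesssim(t-s)^{1/2}\|u(s)\|_\infty+\int_s^t\|u\|_\infty^2\,d\tau .
$$
Thus $u\in C((0,\infty);Z)$. If $u_0$ is a Schwartz field, then $b_j\to u_0$ in
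$Z$. This extends to the closure of the Schwartz fields, since the operators
$e^{\Delta/j}-e^{j\Delta}$ have norm at most $2$. For such $u_0$ the argument in
\eqref{attain} works with the norm of $Z$ in place of the pairing with $\varphi$.
Hence $u(t)\to u_0$ in $Z$. This proves Theorem \ref{cont}. \qed

\subsection{Data in $\cS'$}

Let $u_0$ be a divergence free tempered distribution. Put
$$
w_n=e^{\Delta/n}u_0,\qquad
A_n(x)=\int_0^1\lambda\,w_n(\lambda x)\times x\,d\lambda .
$$
Then $\curl A_n=w_n$ by the Poincar\'e lemma. There are $C$ and $k$, depending on
$u_0$, with $|w_n(x)|\le Cn^k(1+|x|)^k$. Fix $\zeta\in C_c^\infty$ equal to $1$ on
the unit ball, and set
$$
d_n=\curl\big(\zeta(\cdot/n)A_n\big)
=\zeta(\cdot/n)w_n+n^{-1}(\nabla\zeta)(\cdot/n)\times A_n .
$$
The difference $d_n-w_n$ vanishes for $|x|\le n$ and is $O(n^k(1+|x|)^k)$
elsewhere. So $d_n\to u_0$ in $\cS'$, and $\|d_n\|_\infty$ grows at most
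polynomially in $n$. We define
$$
b_n=d_n\min\big(1,2^n/\|d_n\|_\infty\big),\qquad
V_n=-\int_0^\infty\nabla^{\rm s}e^{s\Delta}b_n\,ds .
$$
Then $LV_n=b_n$, and $b_n=d_n$ for all large $n$. The support of $b_n$ lies in a
ball that depends only on $n$. Hence
$$
\|V_n\|_{C^{1/2}}\lesssim\|b_n\|_\infty+\|b_n\|_1\lesssim_n1 ,
$$
and \eqref{targets} holds. With $a_0=0$ and $\delta=\min(\eps,\eps_0)/2$,
Subsection \ref{iter} gives a solution $u$ with initial value $u_0$ and
$\|u\|_Y\le\eps$.

Suppose that a sequence of data converges in $\cS'$, and fix $n$. By the
Banach-Steinhaus theorem the corresponding $w_n$ converge locally uniformly. So the
$b_n$ and $V_n$ converge uniformly, and by induction the $a_n$ converge in $Z$. By
\eqref{lip} and \eqref{Yconv} the solutions converge in $Y$. This proves the first
assertion of Theorem \ref{dist}.

For the second assertion, let $v$ be a solution with $\|v\|_Y\le\eps_1$. Let
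$a^{(k)}$ be the approximations \eqref{ak} of $\cR v$. We run the iteration with
$a_0=a^{(k)}$ and $\delta=\eps_0/(2k)$. By \eqref{Yconv} we obtain a solution with
initial value $u_0$ that is within $\eps_0/k$ of $\cU(a^{(k)})$ in $Y$. By
Subsection \ref{arb}, $\cU(a^{(k)})\to v$ locally uniformly. This completes the
proof of Theorem \ref{dist}. \qed

\end{document}
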